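# A SHORT PROOF OF THE CLASSIFICATION OF COFIBRATIONS WITH OBSTRUCTION THEORIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Christensen, Dwyer, and Isaksen classified the cofibrations in a pointed model category whose lifting problems are decided by a functorial obstruction class. We give a short proof of their theorem, in both its proper and its non-proper forms. A square has a lift exactly when it belongs to a certain ideal in the homotopy category of arrows. This allows the obstruction classes to be defined by a single formula, and it makes invariance under weak equivalence, the hardest step of the original proof, automatic.

## 1. Introduction

A lifting problem in a pointed model category $\mathcal C$ is a commutative square

$$\begin{array}{ccc} A & \longrightarrow & X \\ i \downarrow & & \downarrow p \\ B & \longrightarrow & Y \end{array}$$

with $i$ a cofibration and $p$ a fibration. A lift is a map $B\to X$ compatible with all four sides. For which $i$ is the existence of a lift always decided by one homotopy class of maps into the fibre of $p$, natural in $p$?

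Christensen, Dwyer, and Isaksen [1] say that such a cofibration has an obstruction theory. They prove that when $\mathcal C$ is proper, these cofibrations are generated from those with weakly contractible target by retracts, weak equivalences, and cobase changes. Left properness can be traded for cofibrancy of $A$, and right properness for fibrancy of $Y$. We give a new proof of all these statements, which are Theorems 7.1 and 7.2 of [1].

The only earlier proof that we know is the original one. (Ponto [6] also studies obstructions in model categories, but of a different kind.) That proof builds obstruction classes in a special case and then transports them, one operation at a time. Weak equivalences are the difficult operation, because a square out of $i$ need not extend over a weakly equivalent cofibration. The argument uses an auxiliary kind of obstruction theory, two model structures on the category of arrows, and functorial factorizations. In all, obstruction classes are defined seven times, and each time they must be shown to be natural and to decide the lifting problem.

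We never transport obstruction classes. We show that the square has a lift exactly when, in the homotopy category of arrows, it factors through the canonical morphism $i\to 1_B$. This condition makes sense for every morphism of that category. We can therefore say that a morphism *detects lifts* if the condition can be tested after precomposing with it. A morphism $(W\to *)\to i$ that detects lifts gives an obstruction theory for $i$ by adjunction. Isomorphisms and retractions detect lifts for trivial reasons, and this one observation handles weakly contractible targets, weak equivalences, and retracts together. One model structure on arrows suffices, and no choice has to be made functorially.

Several ingredients come from earlier work, although we prove them here. Lifts are described as extensions along $i\to 1_B$ in [1, Lemma 2.4], and [1, §4.1] notes that one class determines an obstruction theory. Our three uses of properness adapt arguments from Lemma 2.3 and Propositions 3.1 and 6.1 of [1]. The first step of Proposition 3.2 is the usual homotopy extension argument; compare [5, Prop. A.2.3.1]. The converse half of Theorem 6.1 is a lightly shortened form of the argument in [1], which is a version of Ganea's fibre-cofibre construction [2]. The simplification lies in the other half, which occupies most of Sections 4–6 of [1].

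Section 2 sets up the homotopy category of arrows, and Section 3 proves the lifting criterion. Section 4 defines the obstruction classes, Section 5 supplies morphisms that detect lifts, and Section 6 proves the classification. Only the basic theory of model categories is assumed, for which see [3] or [4].

## 2. The Homotopy Category of Arrows

Fix a pointed model category $\mathcal C$ with zero object $*$. An object $B$ is **weakly contractible** if $B\to *$ is a weak equivalence. We write $[-,-]$ for morphisms in a homotopy category and $0$ for the trivial morphism. We use the following standard facts about model categories.

**(a)** If $U$ is cofibrant and $Z$ is fibrant, then every element of $[U,Z]$ is represented by a map. Two maps represent the same element if and only if they have the form $d_0h$ and $d_1h$, for some path object $(d_0,d_1):Z^I\to Z\times Z$ and some $h:U\to Z^I$. Here $d_0$ and $d_1$ are acyclic fibrations. See [4, §1.2].

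**(b)** If $L$ is left adjoint to $R$ and preserves cofibrations and acyclic cofibrations, then $R$ preserves weak equivalences between fibrant objects. Moreover, the adjunction induces a bijection $[U,RZ]\cong[LU,Z]$ for $U$ cofibrant and $Z$ fibrant. See [4, Lemma 1.1.12 and §1.3].

**(c)** The category $\mathcal C\downarrow Y$ of objects over $Y$, and the category $A\downarrow\mathcal C\downarrow Y$ of factorizations of a given map $A\to Y$, are model categories. Their cofibrations, fibrations, and weak equivalences are those of $\mathcal C$. See [3, Thm. 7.6.5].

**(d)** Let $\operatorname{Ar}\mathcal C$ have the maps of $\mathcal C$ as objects and commutative squares as maps. It is a pointed model category with levelwise cofibrations and weak equivalences, and its fibrant objects are the fibrations with fibrant target. See [4, Thm. 5.1.3].

Let $\mathcal H$ be the homotopy category of $\operatorname{Ar}\mathcal C$. The word **square** always means a map in $\operatorname{Ar}\mathcal C$, and we use the same letter for its image in $\mathcal H$. Two arrows are **weakly equivalent** if a zig-zag of weak equivalences in $\operatorname{Ar}\mathcal C$ joins them.

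**Definition 2.1.** A cofibration is **admissible** if its source is cofibrant or $\mathcal C$ is left proper. A fibration is **admissible** if its target is fibrant or $\mathcal C$ is right proper.

**Lemma 2.2.** *An admissible cofibration $i:A\to B$ receives a weak equivalence from a cofibration $\tilde i:\tilde A\to\tilde B$ with cofibrant source, such that $A\amalg_{\tilde A}\tilde B\to B$ is a weak equivalence. An admissible fibration $p:X\to Y$ has a weak equivalence to a fibration $\hat p:\hat X\to\hat Y$ with fibrant target, such that $X\to Y\times_{\hat Y}\hat X$ is a weak equivalence.*

*Proof.* If $A$ is cofibrant, take $\tilde i=i$. Otherwise choose a cofibrant replacement $\tilde A\to A$, and factor $\tilde A\to B$ as a cofibration $\tilde i$ followed by a weak equivalence. Left properness makes $\tilde B\to A\amalg_{\tilde A}\tilde B$ a weak equivalence, and two-out-of-three applies. The second statement is dual. $\square$

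For an object $W$ of $\mathcal C$, let $KW$ be the arrow $W\to *$. The functor $K$ preserves cofibrations and weak equivalences. Its right adjoint sends $p:X\to Y$ to the fibre $\operatorname{fib}p=*\times_YX$. Applying $K$ and composing with the counit $K\operatorname{fib}p\to p$ gives a function

$$\theta_p:[W,\operatorname{fib}p]\longrightarrow[KW,p].$$

It preserves $0$, and it is natural in $W$ and with respect to squares $p\to p'$.

**Lemma 2.3.** *If $p$ is an admissible fibration, then $\theta_p$ is a bijection.*

*Proof.* By naturality we may take $W$ cofibrant. Choose $p\to\hat p$ as in Lemma 2.2. Since $\theta_{\hat p}$ is a bijection by (b), it is enough to show that $\operatorname{fib}p\to\operatorname{fib}\hat p$ is a weak equivalence. This map is obtained by taking fibres in $X\to Y\times_{\hat Y}\hat X$, a weak equivalence between fibrant objects of $\mathcal C\downarrow Y$. The fibre functor $\mathcal C\downarrow Y\to\mathcal C$ is right adjoint to $U\mapsto(0:U\to Y)$, so (b) applies again. $\square$

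## 3. A Lifting Criterion

For an arrow $f:A\to B$, let $Tf$ be the identity arrow $1_B$, and let $\eta_f:f\to Tf$ be the square with components $f$ and $1_B$. Since $T$ preserves weak equivalences, the functor $T$ and the natural transformation $\eta$ descend to $\mathcal H$.

**Definition 3.1.** A morphism $x:f\to g$ of $\mathcal H$ is **soluble** if $x=v\eta_f$ for some $v:Tf\to g$ in $\mathcal H$.

The soluble morphisms form an ideal: if $x=v\eta_f$, then for any $z:f'\to f$ and $y:g\to g'$ the composite $yxz=yv(Tz)\eta_{f'}$ is soluble. Also, a morphism out of $KW$ is soluble if and only if it is $0$, because $TKW$ is the zero object.

**Proposition 3.2.** *Let $i:A\to B$ be an admissible cofibration and $p:X\to Y$ an admissible fibration. A square $u:i\to p$ has a lift if and only if it is soluble.*

*Proof.* A square $Ti\to p$ is the same as a map $B\to X$, so a lift for $u$ is the same as a factorization of $u$ through $\eta_i$ in $\operatorname{Ar}\mathcal C$. In particular, a square with a lift is soluble.

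Now let $u$ be soluble, and suppose first that $A$ is cofibrant and $Y$ is fibrant. In $\operatorname{Ar}\mathcal C$, the map $\eta_i$ is then a cofibration between cofibrant objects and $p$ is fibrant. By (a), there are squares $v:Ti\to p$ and $h:i\to p^I$ with $d_0h=v\eta_i$ and $d_1h=u$. Lifting $\eta_i$ against the acyclic fibration $d_0$ gives $h':Ti\to p^I$ with $h'\eta_i=h$. Thus $u=d_1h'\eta_i$ in $\operatorname{Ar}\mathcal C$, and $u$ has a lift.

In general, choose $\tilde i$ and $\hat p$ as in Lemma 2.2. The composite $\tilde i\to i\to p\to\hat p$ is soluble, so it has a lift $\tilde B\to\hat X$. Together with $u$, this lift defines the middle map of a zig-zag

$$B\xleftarrow{\ \sim\ }A\amalg_{\tilde A}\tilde B\longrightarrow Y\times_{\hat Y}\hat X\xleftarrow{\ \sim\ }X$$

in $A\downarrow\mathcal C\downarrow Y$. In that category $B$ is cofibrant and $X$ is fibrant, so (a) provides a map $B\to X$ there. This is a lift for $u$. $\square$

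## 4. Obstruction Classes

We recall the notions to be classified [1, Defs. 4.1 and 4.3].

**Definition 4.1.** An **obstruction theory** for a cofibration $i$ consists of an object $W$ and a class $\alpha(u)\in[W,\operatorname{fib}p]$ for each fibration $p$ and each square $u:i\to p$, subject to two conditions.

1. The square $u$ has a lift if and only if $\alpha(u)=0$.
2. For each square $t:p\to p'$ between fibrations, $\alpha(tu)=\operatorname{fib}(t)\circ\alpha(u)$.

A **fibrant obstruction theory** is defined in the same way, using only fibrations with fibrant target.

**Definition 4.2.** A morphism $c:f\to f'$ of $\mathcal H$ **detects lifts** if a morphism $x:f'\to g$ of $\mathcal H$ is soluble whenever $xc$ is soluble.

**Proposition 4.3.** *Let $i$ be an admissible cofibration, and suppose that some morphism $a:KW\to i$ detects lifts. Then $i$ has a fibrant obstruction theory. If $\mathcal C$ is right proper, then $i$ has an obstruction theory.*

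*Proof.* For a square $u:i\to p$ with $p$ an admissible fibration, put

$$\alpha(u)=\theta_p^{-1}(ua).$$

Condition 2 is the naturality of $\theta$. Condition 1 holds because, by Proposition 3.2 and the hypothesis on $a$,

$$u\text{ has a lift}\iff u\text{ is soluble}\iff ua\text{ is soluble}\iff ua=0.\qquad\square$$

## 5. Morphisms that Detect Lifts

**Lemma 5.1.** *Morphisms that detect lifts are closed under composition. Every morphism of $\mathcal H$ with a right inverse, and in particular every isomorphism, detects lifts.*

*Proof.* The first claim is immediate from the definition. If $cs=1$ and $xc$ is soluble, then so is $x=xcs$. $\square$

**Proposition 5.2.** *A pushout square $c:i\to i'$ between admissible cofibrations $i:A\to B$ and $i':A'\to B'$ detects lifts.*

*Proof.* Let $x:i'\to g$ be a morphism of $\mathcal H$ with $xc$ soluble. We are free to compose $x$ with an isomorphism of $\mathcal H$ out of $g$. We first use this freedom to make $x$ a square with $g$ fibrant in $\operatorname{Ar}\mathcal C$.

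If $A'$ is cofibrant, replace $g$ fibrantly and apply (a). Otherwise $\mathcal C$ is left proper. Choose a cofibrant replacement $w:f\to i'$. As before we may assume that $xw$ is represented by a square $f\to g$, and after factoring this square we may assume that it is a cofibration. Let $p$ be a fibrant replacement of the pushout $i'\amalg_f g$, with induced squares $u:i'\to p$ and $e:g\to p$. Left properness, applied levelwise, makes $e$ a weak equivalence. Since $exw=uw$ in $\mathcal H$, we have $ex=u$, as required.

So let $x$ be a square from $i'$ to a fibration $X\to Y$ with fibrant target. By Proposition 3.2, the square $xc$ has a lift $B\to X$. Together with $A'\to X$, this defines a lift $B'=A'\amalg_AB\to X$ for $x$. Hence $x$ is soluble. $\square$

## 6. The Classification

The two choices of $\mathcal S$ below give Theorems 7.1 and 7.2 of [1], respectively.

**Theorem 6.1.** *Let $\mathcal S$ be the class of cofibrations with cofibrant source, or let $\mathcal C$ be left proper and $\mathcal S$ the class of all cofibrations. Let $\mathcal P$ be the smallest subclass of $\mathcal S$ that contains the members with weakly contractible target and is closed in $\mathcal S$ under retract, weak equivalence, and cobase change. Then a member of $\mathcal S$ lies in $\mathcal P$ if and only if it has a fibrant obstruction theory. When $\mathcal C$ is right proper, this holds if and only if it has an obstruction theory.*

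*Proof.* Every member of $\mathcal S$ is admissible. Consider the members $i$ for which some morphism $KW\to i$ detects lifts. By Lemma 5.1 and Proposition 5.2, they are closed in $\mathcal S$ under the three operations. They include each $i:A\to B$ with $B$ weakly contractible, since the square $i\to KA$ is then invertible in $\mathcal H$. So they include all of $\mathcal P$, and Proposition 4.3 gives the required obstruction theories.

An obstruction theory restricts to a fibrant one. It therefore remains to show that a member $i:A\to B$ of $\mathcal S$ with a fibrant obstruction theory $(W,\alpha)$ lies in $\mathcal P$. We may take $W$ cofibrant. Choose a cofibration $W\to CW$ with weakly contractible target; it lies in $\mathcal P$. We build a commutative diagram

$$\begin{array}{ccccccc}
 & & W & \longrightarrow & CW & & \\
 & & \downarrow & & \downarrow & & \\
A & \xrightarrow{\ \sim\ } & A' & \longrightarrow & D & \xrightarrow{\ \sim\ } & E \\
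i\downarrow & & q\downarrow & & \downarrow & & \downarrow p \\
B & \xrightarrow{\ \sim\ } & \hat B & = & \hat B & = & \hat B
\end{array}$$

in which all horizontal maps are cofibrations. Let $B\to\hat B$ be an acyclic cofibration with fibrant target. Factor the composite $j:A\to\hat B$ as an acyclic cofibration followed by a fibration $q$. Since $\operatorname{fib}q$ is fibrant, the obstruction of $i\to q$ is represented by a map $W\to\operatorname{fib}q$. Use the composite $W\to\operatorname{fib}q\to A'$ to form $D=A'\amalg_WCW$, and map $D$ to $\hat B$ by $q$ on $A'$ and by $0$ on $CW$. Factor this map as an acyclic cofibration followed by a fibration $p$.

By naturality, the obstruction of $i\to p$ is $W\to\operatorname{fib}q\to\operatorname{fib}p$. By construction this map factors through $CW$, so the obstruction vanishes and there is a lift $B\to E$. Lifting the acyclic cofibration $B\to\hat B$ against $p$ extends it to a section $s$ of $p$. Then $sj$ is the cofibration $k:A\to E$ in the diagram, so $s$ and $p$ exhibit $j$ as a retract of $k$.

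The cofibration $A'\to D$ is a cobase change of $W\to CW$, and there are weak equivalences

$$(A'\to D)\longrightarrow(A'\to E)\longleftarrow k\qquad\text{and}\qquad i\longrightarrow j.$$

All these cofibrations belong to $\mathcal S$, because $A'$ is cofibrant whenever $A$ is. Hence $k$, then $j$, and finally $i$ lie in $\mathcal P$. $\square$

*Remark* 6.2. In [1, Remark 7.3], a cofibration is called **principal** if it is obtained from one with weakly contractible target by weak equivalences and cobase changes. The map $k$ above is principal. If $i$ has an obstruction theory for all fibrations, then the construction works with $\hat B=B$, and $i$ itself is a retract of $k$. This gives the other form of the classification: in a proper pointed model category, a cofibration has an obstruction theory exactly when it is a retract of a principal cofibration.

*Remark* 6.3. Neither half of the proof changes the object $W$. Thus, for a fixed cofibrant $W$, the members of $\mathcal S$ that have a fibrant obstruction theory with values in $[W,-]$ are exactly those generated under the three operations by the single cofibration $W\to CW$.
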